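\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathcal{E}}

\begin{document}

\title[Regularity for the fractional Gelfand problem]{A short proof of regularity for the fractional Gelfand problem in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the extremal solution of $(-\Delta)^su=\lambda e^u$ in a bounded smooth domain $\Omega\subset\R^n$.
Ros-Oton proved that it is bounded in an explicit range of $n$ and $s$, which contains all $n\leq7$ and $s\in(0,1)$, provided that $\Omega$ is symmetric and convex in each coordinate direction.

We give a short proof of this theorem, based on a direct estimate of the maximum of a stable solution.
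It needs no moving planes, blow-up, or extension problem, and it applies to every bounded smooth domain.
\end{abstract}

\maketitle

\section{Introduction and results}

Given a bounded smooth domain $\Omega\subset\R^n$ and numbers $s\in(0,1)$ and $\lambda>0$, the fractional Gelfand problem is
\begin{equation}\label{pb}
\left\{ \begin{array}{rcll} (-\Delta)^s u &=&\lambda e^u&\textrm{in }\Omega \\
u&=&0&\textrm{in }\R^n\setminus \Omega,
\end{array}\right.
\end{equation}
where
\[(-\Delta)^s u(x)= c_{n,s}\,{\rm PV}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy\]
is normalized to have Fourier symbol $|\xi|^{2s}$.
For $\lambda$ below a finite threshold $\lambda^*$, this problem has a minimal solution $u_\lambda$, which is bounded and stable.
This note concerns the boundedness of the extremal solution $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$.

When $s=1$, the function $u^*$ is bounded in every domain if $n\leq9$ \cite{CR,MP}, and it is singular in the ball if $n\geq10$ \cite{JL}.
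For $s<1$, Ros-Oton and Serra \cite{RS} adapted the method of \cite{CR} and obtained boundedness for $n<10s$.
They also noticed that, for $n>2s$, the function $\log|x|^{-2s}$ solves $(-\Delta)^su=\lambda_0e^u$ in $\R^n$ and is unstable exactly when $\lambda_0>H_{n,s}$, where
\begin{equation}\label{constants}
\lambda_0=2^{2s}\,\frac{\Gamma\left(\frac{n}{2}\right)\Gamma(1+s)}{\Gamma\left(\frac{n-2s}{2}\right)},
\qquad
H_{n,s}=2^{2s}\,\frac{\Gamma^2\left(\frac{n+2s}{4}\right)}{\Gamma^2\left(\frac{n-2s}{4}\right)}.
\end{equation}
Ros-Oton \cite{RO} then proved that $u^*$ is bounded in this whole range, assuming that for each $i$ the domain is symmetric about $\{x_i=0\}$ and convex in the direction $x_i$.

Our purpose is to give a simpler proof of the theorem of \cite{RO}.
The geometric assumptions turn out to be unnecessary, so we state it without them.

\begin{thm}\label{main}
Let $s\in(0,1)$, and let $\Omega\subset\R^n$ be any bounded smooth domain.
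Suppose that $n\leq 2s$, or that $n>2s$ and
\begin{equation}\label{cond}
\frac{\Gamma\left(\frac{n}{2}\right)\Gamma(1+s)}{\Gamma\left(\frac{n-2s}{2}\right)}> \frac{\Gamma^2\left(\frac{n+2s}{4}\right)}{\Gamma^2\left(\frac{n-2s}{4}\right)}.
\end{equation}
Then the extremal solution of \eqref{pb} satisfies
\[\|u^*\|_{L^\infty(\Omega)}\leq C\left(1+\lambda^*(\operatorname{diam}\Omega)^{2s}\right),\]
with $C$ depending only on $n$ and $s$.
This covers all $s\in(0,1)$ if $n\leq7$, all $s>s_8\approx0.2821$ if $n=8$, and all $s>s_9\approx0.6324$ if $n=9$.
\end{thm}

Here $s_8$ and $s_9$ are the values of $s\in(0,1)$ that give equality in \eqref{cond}; see Remark~\ref{range}.

Several related results have appeared since \cite{RO}.
Hyder and Yang \cite{HY} classified the stable entire solutions of $(-\Delta)^su=e^u$ by means of a monotonicity formula.
General nonlinearities were treated by Sanz-Perela \cite{SP} in the radial case, and by Cabr\'e and Sanz-Perela \cite{CSP} for $s=1/2$ and $n\leq4$.
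Recently, Xiao \cite{X} obtained an interior H\"older estimate in the full range of Theorem~\ref{main} for all nonnegative convex nonlinearities, and deduced that extremal solutions are bounded in convex domains.
Peng and Zou \cite{PZ} used this estimate in their study of singular sets.
Xiao's theorem allows far more general nonlinearities than ours, but its proof is much longer: it involves a corrected radial derivative, an extension problem, and a comparison of symbols on $\R\times S^{n-1}$.
Removing the assumptions on the domain from \cite{RO} is mentioned as an open problem in \cite{F}, and to our knowledge Theorem~\ref{main} is new for general domains when $n\geq10s$.

The proof in \cite{RO}, which builds on \cite{DDM} (see also \cite{DDGM}), goes by contradiction.
Moving planes place the singularity at the origin.
A blow-up argument, relying on H\"older estimates, compactness and the strong maximum principle, gives $u^*\geq(1-\sigma)\log|x|^{-2s}$ near that point.
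Finally, the stability inequality is tested with a cutoff of $|x|^{(2s-n+\varepsilon)/2}$ and the equation with its square, and one lets $\varepsilon\to0$ and then $\sigma\to0$.

We keep from these works the idea of testing stability with, essentially, the square root of the fundamental solution $\Phi$.
Our observation is that no lower bound on the solution is needed, because the trivial upper bound $u\leq M:=\max u$ is enough.
In outline, if $u=u_\lambda$ has its maximum at the origin, then
\[M\leq\int_{\Omega\cap B_r}\lambda e^u\,\Phi\,dx+\int_{\Omega\setminus B_r}\lambda e^u\,\Phi\,dx.\]
With $r=e^{-M/(2s)}$, the first term is at most $Ce^Mr^{2s}=C$.
If we disregard the boundary, stability bounds the second term by $(H_{n,s}/\lambda_0)\log r^{-2s}+C$.
Thus
\[M\leq \frac{H_{n,s}}{\lambda_0}\,M+C,\]
and \eqref{cond} says precisely that $H_{n,s}/\lambda_0<1$.
Cutting at a scale determined by the solution, at a logarithmic cost, is a device familiar from the Brezis--Gallou\"et inequality~\cite{BG}.

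To take the boundary into account we multiply the test function by $\min\{u/k,1\}$, with $k$ a large constant.
Cutoffs of this type were used for $s=1$ by Cabr\'e \cite{C}.
The equation itself shows that the resulting error is small, so we never need to know where the maximum is attained.

Section~\ref{sec-prelim} fixes the notation and collects the standard facts that we use.
Section~\ref{sec-proof} contains the proof of Theorem~\ref{main}.

\section{Preliminaries and remarks}\label{sec-prelim}

We write
\[\E(v,\varphi)=\frac{c_{n,s}}2\int_{\R^n}\int_{\R^n}\frac{(v(x)-v(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy,\qquad [v]=\E(v,v)^{1/2},\]
and we denote the energy density of $v$ by
\[Q_v(x)=\frac{c_{n,s}}2\int_{\R^n}\frac{(v(x)-v(y))^2}{|x-y|^{n+2s}}\,dy.\]
Let $X$ be the space of functions in $H^s(\R^n)$ that vanish outside $\Omega$.
It is preserved by multiplication by bounded Lipschitz functions, and by composition with Lipschitz functions vanishing at $0$.
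Let $C^2_b$ be the space of $C^2$ functions on $\R^n$ that are bounded together with their first and second derivatives.
For $v\in X$ and $\varphi\in C_b^2$, the integral $\E(v,\varphi)$ converges absolutely and equals $\int v\,(-\Delta)^s\varphi$.

All that we need to know about \eqref{pb} is contained in the construction of $u^*$.

\begin{prop}[{\cite[Proposition 1.2 and Remark 2.1]{RS}}]\label{branch}
There is $\lambda^*\in(0,\infty)$ such that, for $0<\lambda<\lambda^*$, problem \eqref{pb} has a minimal solution $u_\lambda\in X\cap L^\infty(\R^n)$.
These solutions are nonnegative and increase to $u^*$ as $\lambda\uparrow\lambda^*$.
Writing
\[u=u_\lambda,\qquad V=\lambda e^{u}\chi_\Omega,\]
the equation and the stability of $u$ read
\begin{equation}\label{weak}
\E(u,\eta)=\int V\eta\qquad\textrm{and}\qquad \int V\eta^2\leq[\eta]^2\qquad\textrm{for all }\eta\in X.
\end{equation}
\end{prop}

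Next, let $n>2s$ and set $\kappa_\alpha=2^{\alpha/2}\Gamma(\alpha/2)$.
For $0<\alpha<n$, the unitary Fourier transform of $\kappa_\alpha|x|^{-\alpha}$ is $\kappa_{n-\alpha}|\xi|^{\alpha-n}$; see \cite[Theorem 5.9]{LL}.
We use two classical consequences of this formula.
The first is that the fundamental solution of $(-\Delta)^s$ is
\begin{equation}\label{Phi}
\Phi(x)=\frac{\Gamma\left(\frac{n-2s}2\right)}{2^{2s}\pi^{n/2}\Gamma(s)}\,|x|^{2s-n}=\frac{2s}{\lambda_0|S^{n-1}|}\,|x|^{2s-n},
\qquad\textrm{so that}\quad \int_{B_r}\Phi=\frac{r^{2s}}{\lambda_0}.
\end{equation}
The second is that $h:=\sqrt\Phi$, the ground state of the fractional Hardy inequality \cite{FLS}, satisfies
\begin{equation}\label{h}
(-\Delta)^sh=H_{n,s}\,|x|^{-2s}\,h\qquad\textrm{in }\R^n\setminus\{0\}.
\end{equation}
Indeed, with $\beta=\frac{n-2s}2$, the transform of $|x|^{-\beta}$ is $H_{n,s}^{1/2}|\xi|^{-\beta-2s}$.
Multiplying by $|\xi|^{2s}$ and transforming back gives $H_{n,s}|x|^{-\beta-2s}$.

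\begin{rem}\label{range}
The last sentence of Theorem~\ref{main} only describes when \eqref{cond} holds.
These ranges, with the numerical values $s_8=0.28206...$ and $s_9=0.63237...$, are listed in \cite[Proposition 3.2]{RS}.
They can be checked as follows.

Let $g_n(s)=\log(\lambda_0/H_{n,s})$ and $\Psi=\Gamma'/\Gamma$, and recall that $\Psi'$ is decreasing on $(0,\infty)$.
As in \cite[Remark 1.7]{PZ}, for real $n>2s$ we have
\[\partial_n g_n(s)=\frac12\int_0^s\left\{\Psi'\left(\tfrac{n-2s}2+t\right)-\Psi'\left(\tfrac{n-2s}4+t\right)\right\}dt<0.\]
For $n\geq7$ the function $g_n$ is strictly convex on $[0,1]$, since
\[g_n''(s)=\left\{\Psi'(1+s)-\Psi'\left(\tfrac n2-s\right)\right\}+\tfrac12\left\{\Psi'\left(\tfrac{n-2s}4\right)-\Psi'\left(\tfrac{n+2s}4\right)\right\}>0.\]
Moreover $g_n(0)=0$, $g_n(1)=\log\frac8{n-2}$, and $g_n'(0)=\Psi(1)+\Psi(\frac n2)-2\Psi(\frac n4)$.
From $g_7'(0)=4\log2+\frac25-\pi>0$ we get $g_n(s)\geq g_7(s)>0$ whenever $2s<n\leq7$.
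From $g_8'(0)=-\frac16$ we get $g_9(s)<g_8(s)<0$ for small $s>0$.
Hence, for $n=8$ and $n=9$, the function $g_n$ has exactly one zero $s_n$ in $(0,1)$, and it is positive on $(s_n,1)$.
\end{rem}

\section{Proof of the main result}\label{sec-proof}

Throughout this section, $u$ and $V$ are as in Proposition~\ref{branch}.
Our test function will be a product $w\psi$, and we prove one lemma for each factor.

The first lemma is the convexity inequality of C\'ordoba and C\'ordoba \cite{CC}, in weak form and with its remainder kept.

\begin{lem}\label{cutoff}
Given $k>0$, let $F(t)=\int_0^t\min\{\tau/k,1\}\,d\tau$ and $w=F'(u)=\min\{u/k,1\}$.
Then
\begin{equation}\label{kato}
\int F(u)\,(-\Delta)^s\varphi+k\int Q_w\,\varphi\leq\int V\varphi\qquad\textrm{for all }\ 0\leq\varphi\in C^2_b.
\end{equation}
In particular, if $n>2s$,
\begin{equation}\label{potential}
F(u)+k\,\Phi*Q_w\leq\Phi*V\qquad\textrm{a.e. in }\R^n.
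\end{equation}
\end{lem}

\begin{proof}
For $a,b\geq0$, set $D(a,b)=F(b)-F(a)-F'(a)(b-a)$.
Since $0\leq kF''\leq1$,
\[\begin{split}
D(a,b)=\int_a^b\bigl(F'(t)-F'(a)\bigr)\,dt&\geq k\int_a^b\bigl(F'(t)-F'(a)\bigr)F''(t)\,dt\\
&=\frac k2\bigl(F'(b)-F'(a)\bigr)^2.
\end{split}\]
With $a=u(x)$ and $b=u(y)$ we have the identity
\begin{multline*}
(a-b)\bigl(F'(a)\varphi(x)-F'(b)\varphi(y)\bigr)-\bigl(F(a)-F(b)\bigr)\bigl(\varphi(x)-\varphi(y)\bigr)\\
=\varphi(x)D(a,b)+\varphi(y)D(b,a).
\end{multline*}
Integrating it against $\frac12c_{n,s}|x-y|^{-n-2s}$, we obtain
\[\E(u,w\varphi)-\E(F(u),\varphi)\geq k\int Q_w\,\varphi.\]
Both $F(u)$ and $w\varphi$ belong to $X$, and $\E(u,w\varphi)=\int Vw\varphi\leq\int V\varphi$ by \eqref{weak}.
This proves \eqref{kato}.
For \eqref{potential}, take $\varphi=\Phi*\rho$ with an arbitrary $0\leq\rho\in C_c^\infty(\R^n)$, and use $(-\Delta)^s\varphi=\rho$ and Fubini's theorem.
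\end{proof}

The second lemma estimates the energy of a truncation of $h=\sqrt\Phi$, and it is where the two constants in \eqref{constants} meet.
We write $h(r)$ for the value of $h$ on $\partial B_r$.

\begin{lem}\label{truncation}
Let $n>2s$, $0<r<R$, and $\psi=\min\{h,h(r)\}-\min\{h,h(R)\}$.
Then
\[[\psi]^2\leq 2s\,\frac{H_{n,s}}{\lambda_0}\,\log\frac Rr.\]
\end{lem}

\begin{proof}
Since $\psi$ is a nondecreasing $1$-Lipschitz function of $h$,
\[(\psi(x)-\psi(y))^2\leq(\psi(x)-\psi(y))(h(x)-h(y)).\]
Integrating by parts and using \eqref{h} and \eqref{Phi}, we find, with $\beta=\frac{n-2s}2$,
\[\begin{split}
[\psi]^2\leq\E(\psi,h)&=H_{n,s}\int\psi\,h\,|x|^{-2s}\,dx\\
&=2s\,\frac{H_{n,s}}{\lambda_0}\int_0^R\bigl(\min\{t^{-\beta},r^{-\beta}\}-R^{-\beta}\bigr)\,t^{\beta-1}\,dt
=2s\,\frac{H_{n,s}}{\lambda_0}\,\log\frac Rr.
\end{split}\]
To justify the integration by parts, restrict the double integral $\E(\psi,h)$ to $|x-y|>\varepsilon$.
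By symmetry and homogeneity it becomes $\int m(\varepsilon/|x|)\,\psi\,h\,|x|^{-2s}dx$, where
\[m(t)=c_{n,s}\int_{|y-e_1|>t}\frac{1-|y|^{-\beta}}{|y-e_1|^{n+2s}}\,dy.\]
The function $m$ is continuous, with $m(0^+)=H_{n,s}$ and $m(\infty)=0$.
It is therefore bounded, and dominated convergence applies as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $u(x)$ by $u(dx)$ and $\lambda$ by $\lambda d^{2s}$, where $d=\operatorname{diam}\Omega$, we may assume that $\operatorname{diam}\Omega=1$.
Let $M=\|u\|_{L^\infty}<\infty$.
Since $u_\lambda\uparrow u^*$, it suffices to prove that
\begin{equation}\label{goal}
M\leq C(1+\lambda).
\end{equation}
Here and below, $C$ depends only on $n$ and $s$.

\medskip

\emph{The case $n>2s$.}
By \eqref{cond}, we can define $\delta\in(0,\frac13)$ by
\[\sqrt{H_{n,s}/\lambda_0}=1-3\delta.\]
Apply Lemma~\ref{cutoff} with $k=\delta^{-2}$.
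Choose a point of $\Omega$ at which \eqref{potential} holds and $u>M-1$, and take it as the origin.
Then $\Omega\subset B_1$.
The quantity
\[I=\int V\Phi=\int Vh^2\]
is finite because $V$ is bounded.
As $F(t)\geq\max\{t-k,0\}$, inequality \eqref{potential} at the origin gives
\begin{equation}\label{two}
M\leq I+k+1\qquad\textrm{and}\qquad\int Q_w\,h^2\leq\delta^2I.
\end{equation}

Let $\psi$ be the function of Lemma~\ref{truncation}, with the radii $r\leq1<R$ defined by
\[r^{2s}=e^{-M},\qquad h(R)=\delta\,h(1).\]
It is bounded and Lipschitz, and $0\leq\psi\leq h$.
Since $R$ depends only on $n$ and $s$, Lemma~\ref{truncation} and \eqref{two} yield
\[[\psi]\leq(1-3\delta)\sqrt{M+2s\log R}\leq(1-3\delta)\sqrt I+C.\]
We now use $\eta=w\psi\in X$ in the stability inequality.
Because $0\leq w\leq1$,
\[|\eta(x)-\eta(y)|\leq|\psi(x)-\psi(y)|+h(x)\,|w(x)-w(y)|,\]
and so, by Minkowski's inequality and \eqref{two},
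\begin{equation}\label{test}
\Bigl(\int V\eta^2\Bigr)^{1/2}\leq[\eta]\leq[\psi]+\Bigl(\int Q_w\,h^2\Bigr)^{1/2}\leq(1-2\delta)\sqrt I+C.
\end{equation}

It remains to compare $\eta$ with $h$.
Let $A=B_r\cup\{u<k\}$.
In $\Omega\setminus A$ we have $w=1$, and hence $h=\eta+h(R)\leq\eta+\delta h$.
On $A$ we use $u\leq M$ or $u<k$, together with \eqref{Phi}:
\[\int_AVh^2\leq\lambda e^M\int_{B_r}\Phi+\lambda e^k\int_{B_1}\Phi=\frac{\lambda}{\lambda_0}\,(1+e^k).\]
Thus $h\leq\eta+\delta h+h\chi_A$ in $\Omega$, and taking norms in $L^2(V\,dx)$ we deduce from \eqref{test} that
\[\sqrt I\leq(1-\delta)\sqrt I+C\bigl(1+\sqrt\lambda\bigr).\]
Therefore $I\leq C(1+\lambda)$, and \eqref{goal} follows from \eqref{two}.

\medskip

\emph{The case $n\leq2s$.}
Here $n=1$, $s\geq\frac12$, and $|\Omega|\leq1$.
In \cite{RO} this case is quoted from \cite{RS}; for completeness we include a proof, using the test function of \cite{CR,RS}.
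By the Cauchy--Schwarz inequality, $(e^{a/2}-e^{b/2})^2\leq\frac14(a-b)(e^a-e^b)$.
Hence \eqref{weak} gives
\[\lambda\int_\Omega\bigl(e^u-e^{u/2}\bigr)^2\leq\bigl[e^{u/2}-1\bigr]^2\leq\frac14\,\E(u,e^u-1)\leq\frac\lambda4\int_\Omega e^{2u}.\]
It follows that $\|e^u\|_{L^2(\Omega)}\leq2\|e^{u/2}\|_{L^2(\Omega)}\leq2\|e^u\|_{L^2(\Omega)}^{1/2}$, so $\|e^u\|_{L^2(\Omega)}\leq4$.

In place of $\Phi$ we use the fundamental solution $P=\int_0^\infty e^{-t}p_t\,dt$ of $(-\Delta)^s+1$, where $p_t$ is the fractional heat kernel.
Like $p_t$, it is an even probability density.
It belongs to $L^2(\R)$, because its symbol $(1+|\xi|^{2s})^{-1}$ does.
Taking $k=1$ and $\varphi=P*\rho$ in \eqref{kato}, with $0\leq\rho\in C_c^\infty(\R)$, we get $F(u)\leq P*(V+F(u))$ a.e.
Since $u-1\leq F(u)\leq e^u\chi_\Omega$, we conclude that
\[M\leq1+4(1+\lambda)\|P\|_{L^2(\R)},\]
which is \eqref{goal}.

\medskip

The last assertion of the theorem follows from Remark~\ref{range}.
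\end{proof}

\begin{rem}
The smoothness of $\Omega$ and the minimality of $u$ entered only through Proposition~\ref{branch}.
Thus, for $n$ and $s$ as in Theorem~\ref{main}, the bound
\[\|u\|_{L^\infty}\leq C(n,s)\bigl(1+\lambda(\operatorname{diam}\Omega)^{2s}\bigr)\]
holds in every bounded open set $\Omega$, for every nonnegative $u\in X\cap L^\infty(\R^n)$ satisfying~\eqref{weak}.
\end{rem}

\end{document}
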